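# Periodic Navier–Stokes waves continue until the free surface meets itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional layer of viscous fluid with surface tension, driven by a periodic pressure traveling along its free surface. For every viscosity, nonzero speed and pressure profile, we prove that the branch of traveling waves issuing from the flat state reaches every forcing amplitude, unless the free surface runs into itself. The waves may overhang. Cusps, corners, unbounded velocity and rupture of the layer are excluded as separate obstructions. The main ingredient is a large-data a priori bound on curvature and velocity that assumes nothing about the shape of the surface.

## 1. The problem and the results

### 1.1 Traveling waves

Normalize the viscosity to 1. Fix a density $\rho\ge0$, a surface tension $\sigma>0$, a specific weight $g\ge 0$, a mean depth $b>0$, and a smooth $2\pi$-periodic function $\varphi$. An external pressure $\kappa\varphi$ travels with velocity $-Ue_1$, where $U\neq0$. By reflection we may take $U>0$. We work in the frame of the pressure.

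A *surface* $\Sigma$ is a smooth embedded curve in $\{y>0\}$ whose arclength parametrization satisfies $z(s+L)=z(s)+2\pi e_1$ for some $L>0$. The fluid domain $\Omega$ lies between $\Sigma$ and the *wall* $\{y=0\}$. Let $\tau=z_s$, let $\nu$ be the outward normal, and define the curvature by $\tau_s=k\nu$.

A *wave* consists of a surface for which $\Omega$ has area $2\pi b$ per period, and periodic functions $v,P\in C^\infty(\overline\Omega)$ satisfying

$$
\begin{cases}
\rho\, v\cdot\nabla v=\operatorname{div}T-\nabla\Phi,\quad \operatorname{div}v=0&\text{in }\Omega,\\
v\cdot\nu=0,\quad T\nu=\sigma k\nu&\text{on }\Sigma,\\
v=Ue_1&\text{on the wall.}
\end{cases}\tag{1}
$$

Here
$$D=\tfrac12(\nabla v+\nabla v^{\mathsf T}),\qquad T=2D-PI,\qquad \Phi=gy+\kappa\varphi(x),$$
and the physical pressure is $P+\kappa\varphi$. For $\kappa=0$ there is the *flat wave* $\Sigma=\{y=b\}$, $v=Ue_1$.

### 1.2 Previous results

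Small traveling waves for the free-boundary Navier–Stokes equations were constructed by Leoni and Tice [LT], and in the periodic case by Koganemaru and Tice [KT].

Nguyen [N] began the nonperturbative theory with the simpler Darcy model. He obtained a connected set of waves that either have unbounded slope or approach the wall. Nguyen and Stevenson [NS] treated two-dimensional Darcy flow without surface tension. Along their branch the forcing, a norm of the conformal parametrization, or its distortion is unbounded.

For (1), Banihashemi and Nguyen [BaN], following Brownfield and Nguyen [BrN], constructed large waves in any dimension by perturbing hydrostatic states. They need a sufficiently small speed and a bound on the pressure that keeps the hydrostatic surface off the wall. A global solution curve for the free-boundary Navier–Stokes equations was first obtained in [R], for the different problem of roll waves bifurcating from shear flow on an incline.

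Two singularities must be confronted in deciding how a branch can end.

* **Cusps.** Viscous free surfaces form extremely sharp near-cusps. In the explicit Stokes flow of Jeong and Moffatt [JM], the curvature is finite but exponentially large in the capillary number. See also Eggers' local analysis [E].
* **Rupture.** Finite dissipation does not forbid contact with a moving wall, since contact angle $\pi$ remains possible (Solonnikov [So]).

### 1.3 New results

A sequence of waves *approaches self-contact* if, for some $\ell>0$,
$$\inf_n\ \inf_{|s-s'|\ge\ell}|z_n(s)-z_n(s')|=0 .$$
Thus two points a definite distance apart along the surface come together. We give the set of waves the topology of smooth convergence.

**Theorem 1 (global continuation).** Let $\mathcal C$ be the connected component of the flat wave in the set of pairs (wave, $\kappa$) with $\kappa\ge0$. At least one of the following holds.

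1. $\mathcal C$ contains a wave for every $\kappa\ge0$.
2. $\mathcal C$ contains a sequence with $\kappa_n$ bounded that approaches self-contact.

This rests on two results valid for all waves, whether or not they lie on $\mathcal C$.

**Theorem 2 (no cusps).** Every wave with $|\nabla\Phi|\le\Lambda$ satisfies
$$\|k\|_\infty+\|v\|_\infty+\|\nabla v\|_\infty\le \frac{C(\rho,\sigma,U,b,\Lambda)}{\delta},\qquad \delta=\min_\Sigma y .$$

**Theorem 3 (no rupture, and compactness).** Suppose a sequence of waves has $\kappa_n$ bounded and does not approach self-contact. Then $\inf\delta_n>0$, and a subsequence converges smoothly to a wave.

The following consequence has no alternatives.

**Corollary 4 (waves of every steepness).** Suppose $\varphi$ is not constant on any interval. Then for every $m\ge0$, $\mathcal C$ contains a wave whose surface is a graph with maximal slope exactly $m$.

To my knowledge these results are new even for Stokes flow, $\rho=0$. I do not determine whether alternative 2 occurs for some data. The proofs use both dimension two and $\sigma>0$.

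The only evident a priori bound is on $\int|D|^2$. It is scale invariant, and it does not directly control $\nabla v$, because Korn's constant depends on the unknown domain. Section 3 replaces Korn's inequality by a scalar majorant of the velocity whose Dirichlet integral is bounded independently of the geometry. This prevents concentration of dissipation and leads to Theorem 2 in Section 4. Section 5 excludes rupture by showing that the upstream end of a vanishing film has no source of energy. Section 6 gives the degree argument.

## 2. Preliminaries

Constants may depend on $\rho,\sigma,U,b,\Lambda$. We pass to subsequences freely and often drop the index $n$.

Set $u=v-Ue_1$ and $\omega=\partial_xv_2-\partial_yv_1$. Write $v=\nabla^\perp\psi=(\psi_y,-\psi_x)$ with $\psi=0$ on $\Sigma$. On the wall, $\psi$ is a constant, which we denote by $-Uh$. On $\Sigma$ we have $v=q\tau$. Differentiating this relation and using the stress condition gives
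$$|q_s|\le|\nabla v|,\qquad \nu\cdot\partial_\tau v=qk,\qquad \omega=2qk,\qquad \sigma k=2\nu\cdot D\nu-P.\tag{2}$$

**Energy.** Multiply the momentum equation by $u$ and integrate over a period. On $\Sigma$ we have $T\nu\cdot u=-\sigma U\partial_s\tau_1$, which integrates to zero. Also $\int\nabla\Phi\cdot v=0$. Hence
$$2\int|D|^2=U\int\partial_x\Phi\le 2\pi bU\Lambda.\tag{3}$$

**Magnification.** To *magnify by $\lambda$* is to multiply lengths by $\lambda$, keep $v$, and divide $P,\Phi,\rho$ by $\lambda$. This preserves (1), $\sigma$ and $\int|D|^2$. It divides $k$ and $\nabla v$ by $\lambda$, and $\nabla\Phi$ by $\lambda^2$.

**Korn's inequality on discs.** The stream functions of rigid motions form the space
$$\mathcal K=\{\alpha|z|^2+\beta\cdot z+c\}.$$
By the inequalities of Korn and Sobolev, for each disc $B\subset\Omega$ of radius $r$ there is $S_B\in\mathcal K$ with
$$r^{-1}\|\psi-S_B\|_{L^\infty(B)}+r^{-1}\|\nabla(\psi-S_B)\|_{L^2(B)}+\|\nabla^2(\psi-S_B)\|_{L^2(B)}\le C\|D\|_{L^2(B)}.\tag{4}$$
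On a half-disc centered on the wall, (4) holds with $S_B=U(y-h)$. If two such sets of comparable size share a disc of comparable size, then (4) also bounds the difference of their polynomials. We call a bounded number of such comparisons *chaining*.

### 2.1 Local estimates

Use coordinates centered at $a\in\Sigma$ with axes $\tau(a),\nu(a)$. A *box of size $r$ at $a$* is a set
$$\mathcal B_r=\{|x|<r,\ -r<y<f(x)\}\subset\Omega$$
whose top is the arc of $\Sigma$ through $a$, with $r|k|\le1/10$ on this arc.

**Lemma 5.** On a box of size 1, let $-\Delta V+\nabla\Pi=F$ and $\operatorname{div}V=0$. Let $\mathsf T=2DV-\Pi I$, where $DV$ is the symmetric gradient. Suppose that on the top
$$\tau\cdot\mathsf T\nu=0,\qquad \cos\beta\;\nu\cdot\partial_\tau V-\sin\beta\;\nu\cdot\mathsf T\nu=G,$$
where $\beta$ is a real function with $|\beta_s|\le C_0$. Then
$$\|V\|_{W^{2,4}(\mathcal B_{1/2})}+\|\Pi\|_{W^{1,4}(\mathcal B_{1/2})}\le C(C_0)\big(\|F\|_{L^4}+\|G\|_{W^{3/4,4}}+\|V\|_{W^{1,4}}+\|\Pi\|_{L^4}\big).$$

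*Proof.* This is the local estimate of Agmon, Douglis and Nirenberg [ADN], once we check the complementing condition. A decaying Stokes mode in $\{y<0\}$ with frequency $\xi\ne0$ and zero shear stress has stream function $A(1-|\xi|y)e^{|\xi|y+i\xi x}$. On $y=0$ it satisfies
$$V_2=-i\xi Ae^{i\xi x},\qquad \mathsf T_{22}=2|\xi|V_2.\tag{5}$$
The second boundary condition becomes $(i\xi\cos\beta-2|\xi|\sin\beta)V_2=0$. The factor has modulus at least $|\xi|$ for every $\beta$. After the top is flattened, the leading coefficients are uniformly Lipschitz and the others are bounded. So the constant is uniform. ∎

By (2), a wave satisfies these boundary conditions with $G=0$ and $\beta=\arctan(q/\sigma)$.

**Lemma 6.** Suppose a wave has $|k|,|\nabla v|\le M$, where $M\ge1$. Let $r\le1$ and $r\|v\|_\infty\le1$.

(a) Let $\mathcal B_r$ be a box with $Mr\le1+|q|$ on its top. Then on $\mathcal B_{r/2}$ we have $|P|\le CM$ and
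$$\|\nabla^2v\|_{L^4}+\|\nabla P\|_{L^4}+[\nabla v]_{C^{1/2}}+[P]_{C^{1/2}}\le CMr^{-1/2}.\tag{6}$$

(b) If $z\in\overline\Omega$ and $\operatorname{dist}(z,\Sigma)\ge r$, then (6) holds on $B(z,r/2)\cap\Omega$.

*Proof.* For (a), put $V=(v(a+r\,\cdot)-v(a))/(Mr)$ and $\Pi=P(a+r\,\cdot)/M$. Then $V$, $\nabla V$, $F$, the rescaled $\beta_s$, and the traction $\mathsf T\nu=\sigma(k/M)\nu$ are bounded.

Test the equation with a field $X$ vanishing on the three straight sides. This gives $|\int\Pi\operatorname{div}X|\le C\|X\|_{W^{1,4/3}}$. The divergence maps such fields onto $L^{4/3}$ with a uniformly bounded right inverse, so $\|\Pi\|_{L^4}\le C$. Now apply Lemma 5 and Morrey's inequality.

Part (b) follows by the same scaling from the interior and Dirichlet estimates for the Stokes system, with the pressure taken modulo constants. ∎

**Higher regularity.** Suppose $\Sigma\in C^{m,\alpha}$ and $v\in C^{m-1,\alpha}\cap W^{2,4}$, with $m\ge2$. The Schauder theory of [ADN] for the same boundary problem gives $v\in C^{m,\alpha}$ and $P\in C^{m-1,\alpha}$. Then (2) gives $\Sigma\in C^{m+1,\alpha}$. This iterates, with estimates.

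### 2.2 Thickness

Suppose that, after magnification, $|k|\le1$ and $\Sigma\subset\{y\ge1\}$. Fix a small universal constant $w_0$. For $a\in\Sigma$, follow the inward normal until it meets $\partial\Omega$ or has length $w_0$. We call this the *normal segment* at $a$ and denote its length by $w(a)$.

**Lemma 7.** There is a box of size $w(a)/2$ at $a$. The function $w$ is Lipschitz in $s$, with $|w_s|\le C\sqrt w\le1$.

If $w(a)<w_0$, then in the coordinates at $a$ the fluid contains a channel
$$\{|x|<c,\ f_-(x)<y<f_+(x)\}$$
bounded by two arcs of $\Sigma$. Here $c$ is universal, and
$$f_+(0)=f_+'(0)=0,\qquad f_-(0)=-w(a),\qquad |f_-'(0)|\le C\sqrt{w(a)},\qquad |f_\pm''|\le2.$$

*Proof.* Another arc of $\Sigma$ passing within a small distance $\varepsilon$ of $a$ makes an angle $O(\sqrt\varepsilon)$ with the tangent line at $a$. Otherwise the curvature bound would force the two arcs to cross. So, in a ball of universal radius about $a$, $\Sigma$ is contained in finitely many disjoint, ordered graphs of small slope over a common interval.

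Let $f_-$ be the graph immediately below the one through $a$, if there is one. Short normal segments from points near $a$ can meet $\Sigma$ first only on this graph. They meet it at an angle $\pi/2+O(\sqrt w)$. All the assertions follow. ∎

## 3. Dissipation does not concentrate

**Lemma 8.** Consider magnified waves satisfying the dissipation bound (3), with $0\in\Sigma_n$. Suppose that the periods and the distances from $0$ to the wall tend to infinity, and that
$$|\nabla v_n|\le1,\qquad \rho_n\|v_n\|_\infty\to0,\qquad \sup_n|v_n(0)|<\infty.$$
Let $B_n^*\subset\Omega_n$ be discs of bounded radius with $0\in\partial B_n^*$. Then $\int_{B_n^*}|D_n|^2\to0$.

*Proof.* We work in a large ball about $0$, fixed before $n\to\infty$. For large $n$ it misses the wall and lies in one period. The constants $C$ do not depend on its radius. Put $d(z)=\operatorname{dist}(z,\Sigma)\le|z|$.

**Step 1: an invariant that controls rigid motions.** For $S=\alpha|z|^2+\beta\cdot z+c\in\mathcal K$, define
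$$Q(S)=|\nabla S|^2-S\Delta S=|\beta|^2-4\alpha c.$$
This is the expression in Weinberger's $P$-function [W]. It is invariant under translations and under $S\mapsto S(r\,\cdot)/r$.

Let $z\in\Omega$, $B=B(z,d(z)/2)$ and $\|S\|_B=d(z)^{-1}\sup_B|S|$. Although $Q$ is indefinite, we claim that
$$\|S_B\|_B^2\le C\big(1+Q(S_B)_+\big).\tag{7}$$

Scale so that $d(z)=1$, and let $a\in\Sigma$ be a nearest point to $z$. Slide the center of $B$ along the unit circle about $a$ until the disc first touches $\Sigma$, at a point $a'$. This happens because $\Sigma$ is connected and unbounded, and therefore crosses that circle. We have $1/2\le|a'-a|\le3/2$.

Since $\psi(a)=\psi(a')=0$, applying (4) on $B(z,1)$ and chaining along the sliding discs gives $|S_B(a)|+|S_B(a')|\le C$. Subtract an affine function of bounded norm from $S_B$ to obtain
$$\tilde S=\alpha|\cdot-a|^2+\beta\cdot(\,\cdot-a),\qquad \tilde S(a')=0.$$
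Then $|\alpha|\le2|\beta|$ and $Q(\tilde S)=|\beta|^2$. Hence
$$\|\tilde S\|_B^2\le CQ(\tilde S)\le CQ(S_B)_++C(1+\|S_B\|_B),$$
and (7) follows.

**Step 2: a majorant with bounded Dirichlet integral.** Take a Whitney partition of unity $\{\eta_j\}$ with the following properties. Each $\eta_j$ is supported in $B_j'=B(z_j,d_j/8)$, where $d_j=d(z_j)$. We have $|\nabla^m\eta_j|\le Cd_j^{-m}$ for $m\le2$. The discs $B_j=B(z_j,d_j/2)$ have bounded overlap.

Write $i\sim j$ if $B_i'$ meets $B_j'$, and put
$$S_j=S_{B_j},\qquad e_j=\|D\|_{L^2(B_j)},\qquad R_j=(1+Q(S_j)_+)^{1/2}.$$
For $i\sim j$, chaining gives $\|S_i-S_j\|_{B_j}\le C(e_i+e_j)$. Since $Q$ is quadratic, (7) yields
$$|R_i-R_j|\le\frac{|Q(S_i)-Q(S_j)|}{R_i+R_j}\le C(e_i+e_j).$$
Also, by (4) and (7),
$$\|\psi\|_{L^\infty(B_j)}+\|\nabla\psi\|_{L^2(B_j)}\le Cd_jR_j.\tag{8}$$

Define
$$R(z)=\sum_jR_j\eta_j(z)+\log\log(e+|z|^2),\qquad \varepsilon_j=\sum_{i\sim j}e_i+\frac{d_j}{(1+|z_j|)\log(2+|z_j|)}.$$
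The function $((1+|z|)\log(2+|z|))^{-1}$ belongs to $L^2(\mathbb R^2)$, so $\sum\varepsilon_j^2\le C$. On $B_j'$ we have
$$R_j\le R+C,\qquad d_j|\nabla R|+d_j^2|\nabla^2R|\le C\varepsilon_j.\tag{9}$$

If $B_j'$ meets $B_n^*$, then $d_j$ is bounded, and so is $v$ on $B(z_j,d_j)$. As $\psi$ vanishes at a boundary point of this disc, $|\psi|\le Cd_j$ in it, and thus $R_j\le C$. Hence $R\le t_0$ on $B_n^*$ for some fixed $t_0\ge1$.

**Step 3: cutting off along level sets of $R$.** Let $\chi_0$ be smooth and nonincreasing, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For $t\ge t_0$ set
$$\chi=\chi_0(R/t),\qquad X=\nabla^\perp(\chi\psi).$$
Then $\chi=1$ on $B_n^*$, and $\chi$ is supported in a ball depending only on $t$.

On each $B_j'$ meeting this support, $R_j\le Ct$ and $d_j|\nabla\chi|+d_j^2|\nabla^2\chi|\le C\varepsilon_j/t$. By (8), the factors of $t$ cancel in the product rule, and
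$$\|\nabla X-\chi\nabla v\|_{L^2}^2\le C\sum\varepsilon_j^2\le C,\qquad \|X\|_{L^1}+\|X\|_{L^2}\le C(t).$$
In particular $\chi\psi\in H^2\cap H_0^1$. So $X$ is an $H^1$ divergence-free field tangent to $\Sigma$.

Test (1) with $X$. The pressure, the potential and the surface tension all drop out. Since $\nabla X-\chi\nabla v$ vanishes outside $A_t=\{t<R<2t\}$, we get
$$2\int\chi|D|^2\le C\|D\|_{L^2(A_t)}+C(t)\,\rho_n\|v_n\|_\infty.$$
The sets $A_t$ with $t=2^it_0$, $1\le i\le I$, are disjoint. Choosing the one with least dissipation gives
$$\limsup_n\int_{B_n^*}|D_n|^2\le CI^{-1/2}.$$
Let $I\to\infty$. ∎

## 4. Proof of Theorem 2

Put $M=1+\|k\|_\infty+\|v\|_\infty+\|\nabla v\|_\infty$. Suppose that $M\delta\to\infty$ along a sequence of waves. Since $\delta\le b$, also $M\to\infty$. We show that each term in the definition of $M$ is $o(M)$, which is a contradiction.

We use that the area constraint and periodicity bound the radii of discs contained in $\Omega$.

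### Step 1. Fast parts of the surface are straight

Let $a_n\in\Sigma_n$ satisfy $q_n:=|v(a_n)|\to\infty$, and put $\ell_n=q_n/M\le1$.

*Claim.* We have $\ell_n\to0$. Moreover, there is a box of size $\ell_n/40$ at $a_n$ on which $v/q_n$ converges uniformly to a constant, along a subsequence.

Consider $V_n=v(a_n+\ell_n\,\cdot)/q_n$ on the rescaled domains. Then $|\nabla V_n|\le1$ and $|V_n(0)|=1$. The wall speed tends to 0, and by (3), $DV_n\to0$ in $L^2$ on bounded sets. We have the following cone property.

$(*)$ If $a\in\Sigma$, $|V_n(a)|\ge1/2$, and $e$ is a unit vector with $e\cdot\nu(a)\le-1/2$, then $a+te\in\Omega$ for $0<t\le1/8$.

Indeed, as long as the segment stays in $\Omega$, we have $|V_n-V_n(a)|\le1/8$ on it. So the stream function is strictly monotone along the segment, which therefore cannot return to $\Sigma$. It cannot reach the wall because $|V_n|\ge3/8$.

By (2), $|k|\le1/|V_n|$ on $\Sigma$. Together with $(*)$, this gives a box of size $c=1/40$ at every surface point where $|V_n|\ge3/4$. On these boxes $V_n$ converges, along a subsequence, to rigid motions.

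Parametrize the surfaces by arclength from $0$. Let $J$ be the maximal interval about $0$ on which the limiting surface speed exceeds $3/4$. Overlapping boxes give the same rigid motion along all of $J$, and the limit curve is tangent to it. So the limit curve follows a line or a circle, and the limiting speed is constantly 1. Therefore $J=\mathbb R$.

Suppose the limit is a circle. After one turn, $\Sigma_n$ crosses its normal line at $0$ again, at a point tending to $0$ and with almost the same normal. This point differs from $0$ because $\Sigma_n$ is embedded. Then $(*)$ fails at one of the two points. So the limit is a line, and the rigid motion is a constant unit vector.

The convergence now extends to the whole half-plane on the fluid side. Suppose it holds on a strip of width at least $c$ along the line. Let $\zeta$ be a point of this strip at distance at least $c/2$ from the line. The stream function has modulus at least $c/2-o(1)$ at $\zeta$. Along rays from $\zeta$ of length $c/8$, it changes by at most $c/4$ and $|V_n|\ge1/2$. So these rays meet neither $\Sigma$ nor the wall. On $B(\zeta,c/8)$ the limit is rigid, hence equal to the same constant. This widens the strip by $c/8$, and we iterate.

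Thus the original domains contain discs of radius $K\ell_n$ for every $K$ and all large $n$. Hence $\ell_n\to0$, and the claim is proved.

The claim implies $\sup_{\partial\Omega}|v|=o(M)$. In fact,
$$\|v\|_\infty=o(M).\tag{10}$$
To see this, suppose $|v(z_n)|\ge\varepsilon M$. Extend $v(z_n+\cdot)/M$ by zero outside the fluid. These fields are bounded and 1-Lipschitz up to an additive $o(1)$. A subsequence converges locally uniformly to a bounded Lipschitz field $V$ on $\mathbb R^2$.

We have $DV=0$ on $\{V\ne0\}$ by (3), and $\nabla V=0$ almost everywhere on $\{V=0\}$. So $V$ is a bounded rigid motion, that is, a nonzero constant. Then $\Omega_n$ contains arbitrarily large discs, which is impossible.

**For the rest of this section we magnify by $M$.** Thus $|k|,|\nabla v|\le1$, the distance from $\Sigma$ to the wall tends to infinity, and
$$\rho_n\|v\|_\infty\to0,\qquad \|\nabla\Phi\|_\infty\to0.\tag{11}$$

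### Step 2. Fast points and distant points

We prove two statements.

* **(F1)** If $a_n\in\Sigma$ and $|v(a_n)|\to\infty$, then $\nabla v\to0$ at points of the inward normal at bounded distance from $a_n$, including $a_n$ itself.
* **(F2)** If $z_n\in\overline\Omega$ and $\operatorname{dist}(z_n,\Sigma)\to\infty$, then $D(z_n)\to0$.

For (F1), the box from Step 1 now has size $q_n/40$. The mean $A_n$ of $\nabla v$ over it tends to 0, by the divergence theorem and the convergence of $v/q_n$ to a constant. Korn's inequality on the box gives $\|\nabla v-A_n\|_{L^2}\le C$.

By (10), the scale $r_n=\min\{q_n/40,\ M/(1+\|v\|_\infty)\}$ tends to infinity. Lemma 6(a) gives $[\nabla v]_{C^{1/2}}\le Cr_n^{-1/2}$ on the box of size $r_n/2$. Averaging over the fluid within distance $K$ of the given point $z_n$, we obtain
$$|\nabla v(z_n)-A_n|\le C/K+C(K/r_n)^{1/2}.$$
Let $n\to\infty$ and then $K\to\infty$.

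For (F2), use the same averaging with Lemma 6(b) and $\|D\|_{L^2}\le C$.

### Step 3. Thin necks

Let $m(a)$ be the maximum of $|\nabla v|$ on the normal segment at $a$. Put $N_n=\sup_\Sigma m/w$, which is finite for each $n$. We show that $N_n$ is bounded.

Take any $a_n\in\Sigma_n$ with $w_n=w(a_n)\to0$. In the coordinates at $a_n$, set
$$\mu_n=(1+N_n)w_n,\qquad \tilde v=\frac{v(w_n\,\cdot)}{\mu_nw_n},\qquad \tilde P=\frac{P(w_n\,\cdot)-c_n}{\mu_n},$$
with constants $c_n$ to be chosen. By Lemma 7, the rescaled channels converge to the strip $\{-1<y<0\}$. On bounded parts of them, $w/w_n\to1$ and hence $|\nabla\tilde v|\le2$ for large $n$.

On the normal segment at $a_n$, the component $\tilde v_1$ has mean zero, because $\psi$ vanishes at both ends. Also $\tilde v_2(0)=0$. So $\tilde v$ is locally bounded. The same reasoning at other normal segments makes the bound uniform in the limit strip.

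By (11), $-\Delta\tilde v+\nabla\tilde P\to0$ uniformly. Hence $\tilde P$ is bounded in $L^4$ on bounded parts of the channel, for suitable $c_n$. On both sides of the channel the shear stress vanishes, and by (2),
$$\nu\cdot\partial_\tau\tilde v=w_n\,(\tilde v\cdot\tau)\,k(w_n\,\cdot).$$
Lemma 6(a) and (2) bound $k(w_n\,\cdot)$ locally in $W^{3/4,4}$. So Lemma 5 with $\beta=0$, together with interior estimates, bounds $(\tilde v,\tilde P)$ locally in $W^{2,4}\times W^{1,4}$, up to the boundary.

Thus $\tilde v$ converges locally in $C^1$ to a Stokes flow in the strip. Its vorticity is bounded, harmonic and zero on the boundary, so it vanishes. Its stream function is then bounded, harmonic and zero on the boundary, so it vanishes too. We conclude that $m(a_n)/\mu_n\to0$.

If $N_n\to\infty$, choose $a_n$ with $m(a_n)/w(a_n)\ge N_n/2$. Then $w_n\to0$ and $m(a_n)/\mu_n\ge1/3$, a contradiction. Therefore
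$$m(a)\le Cw(a).\tag{12}$$

Now $\mu_n\le Cw_n$. The local bounds on $\nabla\tilde v$ and $\tilde P$, together with (2), give
$$|k(a)-k(a')|\le Cw(a)\tag{13}$$
in two cases: when $a'$ is within arclength $w(a)/8$ of $a$, and when $a'\in\Sigma$ is the other end of the normal segment. For $w(a)$ bounded below, (13) is trivial.

For arclength distance $t\le w(a)/8$, (13) and Lemma 6(a) give
$$|k(a)-k(a')|\le C\min\{w,(t/w)^{1/2}\}\le Ct^{1/3}.$$
For larger $t$, we move in steps of length $w/8$ and sum (13). This gives the bound $C(t+t^{1/3})$. So **the curvatures are uniformly equicontinuous in arclength**.

### Step 4. The strain tends to zero uniformly

Let $z_n\in\overline\Omega_n$. By (F2), we may assume that a nearest point $a_n\in\Sigma$ is at bounded distance from $z_n$. If $w(a_n)\to0$, then $z_n$ lies on the normal segment and (12) applies. If $|v(a_n)|\to\infty$, then (F1) applies.

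In the remaining case, $v(a_n)$ is bounded and $w(a_n)$ is bounded below. The disc tangent at $a_n$ with radius $\max\{|z_n-a_n|,\,w(a_n)/4\}$ lies in $\Omega$, and its closure contains $z_n$. By Lemma 8, $D\to0$ in $L^2$ on this disc. By Lemma 6, $D$ is equicontinuous near $z_n$. So $D(z_n)\to0$.

Hence $\|D\|_\infty\to0$.

### Step 5. The curvature and vorticity tend to zero

Suppose that $k_n(0)\to k_0\ne0$ for some choice of arclength origins. Along a subsequence, $k_n$ and the thickness functions converge locally uniformly on $\mathbb R$ to $k_\infty$ and $w_\infty$.

Where $w_\infty>0$, there are boxes of fixed size. On them $P$ is equicontinuous, and $\nabla P\to0$ in distributions by Step 4 and (11). By (2), $k_\infty$ is locally constant there.

Suppose $w_\infty(s_0)=0$ and $k_\infty(s_0)\ne0$. The two graphs of Lemma 7 converge in $C^2$. Their limiting gap is nonnegative and vanishes at $x=0$. The outward normals of the two graphs are opposite in the limit, so by (13) the second derivative of the gap at $0$ is $2k_\infty(s_0)\ne0$. Hence $s_0$ is an isolated zero of $w_\infty$.

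By continuity, $k_\infty$ is locally constant on $\{k_\infty\ne0\}$. It follows that $k_\infty\equiv k_0$ and that all zeros of $w_\infty$ are isolated. The surfaces therefore converge to a circle traversed infinitely often.

Two successive turns contain disjoint, equally oriented arcs converging in $C^1$ to the same arc. One lies on the fluid side of the other. So $w_\infty$ vanishes on an interval, a contradiction. Hence $\|k\|_\infty\to0$.

On $\Sigma$, the vorticity $\omega=2qk$ now tends to 0 along points where $q$ is bounded. By (F1) it also tends to 0 along points where $|q|\to\infty$. On the wall, $|\omega|\le2|D|\to0$. The maximum principle for $\Delta\omega=\rho_nv\cdot\nabla\omega$ gives $\|\omega\|_\infty\to0$.

In the original variables we have shown $\|k\|_\infty+\|\nabla v\|_\infty=o(M)$. With (10), this contradicts the definition of $M$. ∎

## 5. Proof of Theorem 3

Suppose that a sequence has $\kappa_n$ bounded and $\delta_n\to0$, and does not approach self-contact. Magnify by $1/\delta_n$. By Theorem 2,
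$$\min_\Sigma y=1,\qquad |k|+|\nabla v|\le C,\qquad \rho_n\to0,\qquad |\nabla\Phi|\le\Lambda\delta_n^2.$$
Lemmas 6 and 7 apply at a fixed small scale. In particular, $\nabla v$ and $P$ are uniformly bounded and Hölder continuous near any surface point touched by a fluid disc or half-disc of radius at least 1.

Integrating $v_1$ below a lowest point of $\Sigma$ shows that the constants $h_n$ of Section 2 are bounded. Assume $h_n\to h$.

Define the 1-Lipschitz function
$$r_n(x)=\operatorname{dist}((x,0),\Sigma_n)\ge1.$$
Let $H_n(x)\subset\Omega_n$ be the half-disc of radius $r_n(x)$ centered at $(x,0)$. Let $a=a_n(x)\in\Sigma_n$ be a point on its boundary. By (4),
$$\|\nabla u\|_{L^2(H_n(x))}+\frac{|a_2-h_n|}{r_n(x)}\le C\|D\|_{L^2(H_n(x))}.\tag{14}$$
We use the following consequence.

**(Flatness.)** If $r_n(x)$ stays bounded and $\|D\|_{L^2(H_n(x))}\to0$, then
$$\sup_{H_n(x)}|u|\to0,\qquad \tau(a)\to e_1,\qquad r_n(x)-h_n\to0.$$

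The first limit follows from (14), since $u$ is uniformly Lipschitz and vanishes on the wall. Then $v\cdot\nu=0$ forces $\nu_1(a)\to0$. As $\nu(a)=(a-(x,0))/r_n(x)$ points upward, $\nu(a)\to e_2$. The other two limits follow. Note also that $T$ is bounded on the segment from $(x,0)$ to $a$, by Lemma 6.

### Step 1. Blow-ups and their ends

Choose any wall points at which $r_n$ is bounded, and translate them to $0$. Along a subsequence, $r_n\to r$ locally uniformly, and $|D_n|^2\mathbf 1_{\Omega_n}dz$ converges weakly on compact sets to a finite measure $\mathfrak m$. We call this a *blow-up*.

If $|x_i|\to\infty$ with $r(x_i)$ bounded, then flatness and the finiteness of $\mathfrak m$ give $r(x_i)\to h$. Since $r$ is continuous, each end $x\to\pm\infty$ is of one of two types. Either $r\to h$, and we call it a *film*, or $r\to\infty$, and we call it *thick*.

At a thick end,
$$r(x)>|x|/2\quad\text{for large }|x|.\tag{15}$$
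Otherwise, take a distant $x$ with $r(x)\le|x|/2$. Its half-disc has small $\mathfrak m$-measure and $r(x)$ is large. So by (14), a limiting nearest point satisfies $a_2\le r(x)/10$. Then $x'=a_1$ satisfies
$$|x'-x|\le r(x),\qquad r(x')\le r(x)/10\le|x'|/2.$$
Iterating produces points within $5|x|/9$ of $x$ at which $r$ tends to 0. This contradicts $r\ge1$.

### Step 2. Cuts with small energy flux

A *cut* is a simple arc in $\Omega_n$ from the wall to $\Sigma_n$. At a film end, we use the segment from $(x,0)$ to $a_n(x)$. By flatness,
$$\int_\Gamma|T||u|\to0\tag{16}$$
as first $n\to\infty$ and then the cut $\Gamma$ moves to infinity. In the same limit, $\tau\to e_1$ at the endpoint of the cut.

*Claim.* If the left end is thick, then the right end is a film. Moreover, there are cuts satisfying (16) that start arbitrarily far to the left and avoid any given bounded set.

Let $R=2^j$ and $\varepsilon_j^2=\mathfrak m\{R/2\le|z|\le2R\}$. Since $\sum\varepsilon_j^2<\infty$, we may restrict to a sequence of $j$ along which $j\varepsilon_j^2\to0$.

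By (15), the half-disc of radius $R/2$ centered at $(-R,0)$ lies in the fluid. It contains the disc of radius $R/8$ centered on $|z|=R$ at polar angle $\pi-1/4$. Slide the center of this disc clockwise along $|z|=R$. The disc touches $\Sigma_n$ before it touches the wall. Otherwise a path in the fluid from wall to wall would separate $a_n(0)$ from infinity.

Let $a$ be a first point of contact. Let $G$ be the union of the half-disc and the sliding discs. Let $\Gamma$ follow the circle from $(-R,0)$ to the last center, and then the radius to $a$.

Now let $n\to\infty$ along a diagonal subsequence. The sets $G$ and the cuts converge. By Lemma 6, $(u,P)$ converges to a Stokes flow, and $u,\nabla u,P$ converge uniformly along the cuts. Chaining gives
$$\|\nabla u\|_{L^2(G)}+R^{-1}|a_2-h|\le C\varepsilon_j.$$
Thus $a_2=o(R)$. Also $7R/8\le|a|\le9R/8$, and $a$ lies outside the initial half-disc. Hence $a_1\ge R/2$. Since $r(a_1)\le a_2=o(a_1)$, (15) shows that the right end is a film.

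It remains to prove (16). Parametrize $\Gamma$ by arclength $t\le4R$ from $a$, as $z(t)$. The set $B(z(t),t/32)\cap\{y>0\}$ lies in $G$. Let $e(t)$ be the $L^2$ norm of $\nabla u$ on this set. The interior and no-slip estimates for the Stokes system, and Fubini's theorem, give
$$t|\nabla u(z(t))|+t^2|\nabla P(z(t))|\le Ce(t),\qquad \int e(t)^2\,\frac{dt}t\le C\varepsilon_j^2.$$
By the Cauchy–Schwarz inequality,
$$\int_{t\ge1/R}\big(|\nabla u|+t|\nabla P|\big)\,dt\le C\varepsilon_j\sqrt j\to0.$$
On $t\le1/R$, both $\nabla u$ and $P$ are uniformly bounded. Since $u=0$ on the wall, we obtain
$$\sup_\Gamma|u|\le\int_\Gamma|\nabla u|\to0,\qquad \int_{\Gamma\cap\{t\ge1/R\}}|P-P(-R,0)|\to0.\tag{17}$$

We must still control $P(-R,0)$. By (14), (15) and the no-slip estimates, $|\nabla P(x,0)|\le C|x|^{-2}$ far to the left. Hence $P(-R,0)=P_\infty+O(1/R)$ for some constant $P_\infty$.

For each fixed $t>0$, the pointwise bounds above give $\nabla u(z(t))\to0$ and $P(z(t))\to P_\infty$ as $j\to\infty$. Uniform Hölder continuity near $a$ gives the same limits at $a$. By (17), $|q(a)|\to U>0$. So the identity $qk=\nu\cdot\partial_\tau v$ gives $k(a)\to0$, and the last identity in (2) gives $P_\infty=0$.

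Thus $\int_\Gamma|T|\le C$, and (17) proves (16). The claim follows.

### Step 3. If the right end is a film, then $r\equiv h$

Choose a distant left cut $\Gamma^-$ as in Step 2, and a much more distant cut $\Gamma^+$ in the right film. Let $a^\pm$ be their endpoints on $\Sigma_n$, and let $\mathcal D_n$ be the part of the fluid between them. The cuts are disjoint, so $a^-$ precedes $a^+$ along $\Sigma_n$.

Multiply the momentum equation by $u$ and integrate over $\mathcal D_n$:
$$2\int_{\mathcal D_n}|D|^2=\sigma U\big(\tau_1(a^-)-\tau_1(a^+)\big)+\int_{\Gamma^\pm}\Big(T\nu\cdot u-\frac{\rho_n}2|u|^2v\cdot\nu\Big)-\int_{\mathcal D_n}\nabla\Phi\cdot u.$$

The first term on the right is at most $\sigma U(1-\tau_1(a^+))$, which is arbitrarily small. This is where the direction of the flow matters. The second term is arbitrarily small by (16) and $\rho_n\to0$. The third term equals
$$U\int_{\mathcal D_n}\partial_x\Phi-\int_{\Gamma^\pm}(\Phi-\Phi(0))\,v\cdot\nu.$$
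The boundary integral here tends to 0. The area integral is bounded by $U\Lambda$ times the area of $\mathcal D_n$ in the original variables.

In those variables $|a^+-a^-|\to0$. Since the sequence does not approach self-contact, the arc between these points has length tending to 0. So the perimeter of $\mathcal D_n$, and hence its area, tends to 0.

For fixed $x$, the region $\mathcal D_n$ contains $H_n(x)$ once the cuts are distant enough. Hence $\int_{H_n(x)}|D|^2\to0$, and flatness gives $r(x)=h$.

### Step 4. Conclusion

By Steps 2 and 3, the left end of every blow-up is a film. Blowing up below a lowest point of $\Sigma_n$, we find intervals $I_n$, with lengths tending to infinity, on which $r_n<h+1$.

On the other hand, $\max r_n\to\infty$. Otherwise, in the original variables, we could span a period by a chain of surface points of height $O(\delta_n)$ with consecutive distances $O(\delta_n)$. The arcs joining consecutive points would have length $o(1)$, uniformly. Then all of $\Sigma_n$ would approach the wall, contradicting the area constraint.

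Move left from $I_n$ to the first point where $r_n=h+1$. Such a point exists by periodicity. The blow-up there has $r(0)=h+1$ and $r\le h+1$ on $[0,\infty)$. Its right end is therefore a film, which contradicts Step 3. This proves $\inf\delta_n>0$.

Theorem 2 now bounds $k$, $v$ and $\nabla v$. With no approach to self-contact, the surfaces have tubular neighborhoods of fixed width. The area constraint then bounds their length per period. Lemma 6 and the higher regularity of Section 2.1 bound all derivatives of $\Sigma_n$, $v_n$ and $P_n$. A subsequence converges smoothly, and the limiting surface is embedded and lies above the wall. ∎

## 6. Proofs of Theorem 1 and Corollary 4

### 6.1 A Fredholm formulation

We describe surfaces by their tangent angle in conformal coordinates, as is classical for inviscid waves.

Let $\theta\in H^{5/2}(\mathbb R/2\pi\mathbb Z)$ have mean zero, and let $d>0$. Let $F$ be the periodic holomorphic function on $\{0<\operatorname{Im}\zeta<d\}$ with mean zero whose imaginary part is $0$ on the bottom and $\theta$ on the top. Define
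$$Z(\zeta)=c\int_0^\zeta e^F,\qquad Y(\xi,t)=Z(\xi+idt),$$
where $c>0$ is chosen so that $Z(2\pi)=2\pi$.

Let $\mathcal S=(\mathbb R/2\pi\mathbb Z)\times(0,1)$. The map $(\theta,d)\mapsto Y-\xi\in H^4(\mathcal S)$ is smooth. We restrict to the open set where $Y$ is injective on the closed strip. By the conformal mapping theorem for annuli, every surface arises from exactly one such pair $(\theta,d)$, and $\theta$ is its tangent angle.

The other unknowns are $u\circ Y\in H^3(\mathcal S)$, vanishing at $t=0$, and $p\circ Y\in H^2(\mathcal S)$, where $p=P+\Phi$. Let $\mathcal F(u,p,\theta,d,\kappa)$ be the pullback by $Y$ of
$$\Big(\rho v\cdot\nabla v-\operatorname{div}(2D-pI),\quad \operatorname{div}v,\quad (2D-pI)\nu-(\sigma k-\Phi)\nu,\quad v\cdot\nu-(|\Omega|-2\pi b)\Big).$$
The last two entries are evaluated on $\Sigma$, and $|\Omega|$ is the area per period. This is a smooth map into $H^1\times H^2\times H^{3/2}\times H^{5/2}$.

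At a zero of $\mathcal F$, the divergence theorem gives $\int_\Sigma v\cdot\nu=0$. Hence $|\Omega|=2\pi b$ and $v\cdot\nu=0$. By Section 2.1, zeros are smooth, so they are exactly the waves.

Smooth convergence of surfaces implies smooth convergence of the conformal maps. This follows from Schauder estimates for the harmonic function equal to 0 on the wall and 1 on $\Sigma$. Together with Theorem 3, this shows that the Sobolev and smooth topologies agree on the zero set.

**The index is zero.** At a zero, the derivative of $\mathcal F$ in $(u,p,\theta,d)$ is, up to a compact operator,
$$\big(-\operatorname{div}\dot T,\quad \operatorname{div}\dot u,\quad \dot T\nu-\sigma\dot\theta_s\nu,\quad \dot u\cdot\nu-q\dot\theta\big),\qquad \dot T=2D\dot u-\dot pI.$$
Without changing the index, we may drop the scalar $\dot d$ and allow $\dot\theta$ to have any mean.

The Stokes problem with traction data on $\Sigma$ and no slip on the wall is uniquely solvable in these spaces. Eliminating $(\dot u,\dot p)$ leaves the operator
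$$\dot\theta\mapsto\sigma\mathcal N\dot\theta_s-q\dot\theta\quad\text{on }H^{5/2},$$
where $\mathcal N$ sends normal traction to normal velocity. By (5), $\mathcal N$ is a pseudodifferential operator with principal symbol $1/(2|\xi|)$. So our operator has principal symbol $\frac{i\sigma}2\operatorname{sgn}\xi-q(s)$. Scaling $q$ to 0 deforms it, through elliptic symbols, to a multiple of the Hilbert transform. It is therefore Fredholm of index 0.

**The flat wave is the only zero with $\kappa=0$.** In this case (3) gives $D=0$, so $v=Ue_1$. Then $\nu_1=0$, and the area constraint gives $\Sigma=\{y=b\}$. Finally $p=gb$.

**The flat wave is nondegenerate.** Take an element of the kernel, and let $\eta$ be the corresponding vertical displacement of the surface. Then $\dot\theta=\eta_x$, and
$$\rho U\partial_x\dot u=\operatorname{div}\dot T,\qquad \operatorname{div}\dot u=0.$$
On $y=b$ we have
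$$\dot Te_2=(\sigma\eta_{xx}-g\eta)e_2,\qquad \dot u_2-U\eta_x=\int\eta.$$
Integrating the last equation gives $\int\eta=0$. Testing with $\dot u$ then gives
$$2\int|D\dot u|^2=U\int(\sigma\eta_{xx}-g\eta)\eta_x=0.$$
So $\dot u=0$, and hence $\eta=0$. It follows that $\dot p$, $\dot\theta$ and $\dot d$ vanish. As the index is 0, the derivative is invertible.

### 6.2 Proof of Theorem 1

We first show that $\mathcal C$ is not compact, by Smale's mod 2 argument [Sm]. We work in the half-space $\kappa\ge0$.

Fredholm maps are locally proper, so the zero set of $\mathcal F$ is locally compact. If $\mathcal C$ were compact, it would lie in a compact, relatively open subset $K$ of the zero set. Choose a relatively open neighborhood $\mathcal W$ of $K$ such that, on $\overline{\mathcal W}$, the map $\mathcal F$ is proper, is Fredholm of index 1, and has no zeros outside $K$.

For small $f$, the set $\mathcal F^{-1}(f)\cap\overline{\mathcal W}$ is compact and contained in $\mathcal W$. By properness, the uniqueness of the flat wave, and the inverse function theorem, it meets $\{\kappa=0\}$ at exactly one point, transversally. By the Sard–Smale theorem, we can take $f$ to be a regular value. We then have a compact one-dimensional manifold with exactly one boundary point, which is impossible.

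If $\kappa$ is unbounded on $\mathcal C$, connectedness gives alternative 1. Otherwise, the closed noncompact set $\mathcal C$ contains a sequence with $\kappa_n$ bounded and no convergent subsequence. By Theorem 3, this sequence approaches self-contact. ∎

### 6.3 Proof of Corollary 4

The function $\max|\theta|$ is continuous on $\mathcal C$ and vanishes at the flat wave. So it suffices to show that its supremum is at least $\pi/2$.

Suppose not. Then all surfaces in $\mathcal C$ are graphs $y=\eta(x)$ with uniformly bounded slope. Alternative 2 is impossible, so there are waves in $\mathcal C$ with $\kappa\to\infty$.

Put $E=\int|D|^2$. Extend $u$ by zero to $-1<y<0$. Korn's inequality on these uniformly Lipschitz domains gives $\|u\|_{H^1}^2\le CE$.

Test (1) with $\chi(y)e_1$, where $\chi=\min\{y/\lambda,1\}$:
$$\int\chi\,\partial_x\Phi=-\sigma\int_\Sigma\chi'\tau_1\tau_2-\int\chi'\,(2D_{12}-\rho u_1u_2).$$
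We have $\int_{\{y<\lambda\}}|u|^2\le C\lambda^2E$ and $|\int(1-\chi)\partial_x\Phi|\le C\kappa\lambda$. So (3) gives
$$E\le C\big(\kappa\lambda+\lambda^{-1}+(E/\lambda)^{1/2}+\lambda E\big),$$
with $C$ independent of $\kappa$. Taking $\lambda=\kappa^{-1/2}$ yields $E\le C\sqrt\kappa$ for large $\kappa$.

Along a subsequence, the graphs converge uniformly to a function with mean $b$. So there is a fixed open interval $I$ on which $\eta\ge b/2$. Let $f\in C_c^\infty(I)$, and let $\zeta(y)$ be smooth, zero near $0$, and equal to 1 for $y\ge b/2$. Testing (1) with $\nabla^\perp(f(x)\zeta(y))$ gives
$$\kappa\Big|\int_I\varphi'f\,dx\Big|\le C_f(1+E)=O(\sqrt\kappa).$$
Hence $\varphi'=0$ on $I$, contrary to the hypothesis. ∎
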